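# A one-square proof of the strong-coupling limit of the Rabi zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima and Shirai proved that the shifted spectral zeta function of the quantum Rabi model tends to twice the Hurwitz zeta function as the coupling tends to infinity. We prove this by expanding the square of one $2\times2$ matrix and applying the min–max principle. The proof gives an explicit error bound and removes the hypothesis $\tau>\Delta$. Two supplements determine the exact rate of convergence and show that the limit extends to $\operatorname{Re}s>-1$ but fails at $s=-1$.

## 1. The theorem and earlier proofs

Let $\sigma_x,\sigma_y,\sigma_z$ be the Pauli matrices, $p=-i\,d/dx$ and $a=(x+ip)/\sqrt2$. For $\Delta>0$ and $g\in\mathbb R$, the quantum Rabi Hamiltonian on $L^2(\mathbb R;\mathbb C^2)$ is

$$
K=a^\dagger a+g\sigma_x(a+a^\dagger)+\Delta\sigma_z
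=\tfrac12(p^2+x^2-1)+\sqrt2\,g\,x\sigma_x+\Delta\sigma_z ,
$$

with domain $\mathcal D=D(p^2)\cap D(x^2)$. Let $E_0(g)\le E_1(g)\le\cdots$ be its eigenvalues, counted with multiplicity. Put

$$
\zeta_g(s;g^2+\tau)=\sum_{n\ge0}\bigl(E_n(g)+g^2+\tau\bigr)^{-s},
\qquad
\zeta(s;\tau)=\sum_{m\ge0}(m+\tau)^{-s}.
$$

**Theorem 1.** *Let $\Delta>0$, $\tau>0$ and $\operatorname{Re}s>1$. For large $|g|$, all the numbers $E_n(g)+g^2+\tau$ are positive and the first series converges absolutely. Moreover,*

$$
\lim_{|g|\to\infty}\zeta_g(s;g^2+\tau)=2\zeta(s;\tau).
$$

For $\tau>\Delta$, this is the main theorem of Hiroshima and Shirai [HS, (1.4) and §3.1].

### Earlier proofs

I know of three routes to the theorem.

**Path integrals.** Hiroshima and Shirai [HS] decompose the semigroup by a Feynman–Kac formula involving Ornstein–Uhlenbeck and Poisson processes. They then use a Gaussian Riemann–Lebesgue lemma, the Löwner–Heinz inequality and a Mellin transform. Their paper also constructs a ground-state path measure, a separate topic that is not treated here.

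**The partition function.** Reyes-Bustos and Wakayama [RW2] obtain the limit for a suitable integer $\tau$, also for the asymmetric model. They start from an explicit series of iterated integrals for the partition function, derived in earlier papers.

**Resolvent convergence.** Building on Hirokawa [H], Hirokawa, Møller and Sasaki [HMS] proved that a unitary conjugate of $K+g^2$ converges to two harmonic oscillators in the norm resolvent sense. Dam and Møller [DM] generalize this, and [HHL, §3.1] gives a recent concise account. Completing this argument gives the simplest earlier route to Theorem 1 that I know:

1. Conjugate $K+g^2$ into the form $H_0+V_g$, where $V_g$ is bounded and oscillatory.
2. Show that $V_g\to0$ weakly.
3. Use compactness to deduce that $(H_0-i)^{-1}V_g(H_0-i)^{-1}\to0$ in norm.
4. Apply the resolvent identity twice to get norm resolvent convergence.
5. Deduce that the eigenvalues converge, with multiplicities.
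6. Obtain a summable majorant from min–max, and apply dominated convergence.

### What is new

The proof in Section 2 needs only the spectrum of the harmonic oscillator and min–max, both of which the last route also uses. One matrix identity replaces steps 2–5. It bounds the *relative* error of all eigenvalues at once, so no limit has to be exchanged with a sum.

The device of expanding $(X\pm iY)^*(X\pm iY)\ge0$ is the textbook proof of Robertson's uncertainty relation [R]. To my knowledge, its use for this problem is new, as are the resulting bounds (4) and (5).

Section 2 is the entire proof of Theorem 1. Section 3 derives the companion strong-coupling results from the same inequality. Sections 4 and 5 are supplements on the exact rate and on analytic continuation.

### The min–max principle

Let $T$ be self-adjoint and bounded below, with compact resolvent. Its eigenvalues $\lambda_0(T)\le\lambda_1(T)\le\cdots$ satisfy

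$$
\lambda_n(T)=\min_{\substack{V\subset D(T)\\ \dim V=n+1}}\ \max_{0\ne\psi\in V}\frac{\langle\psi,T\psi\rangle}{\|\psi\|^2};
$$

see [D, §4.5]. In particular, if two such operators have the same domain and $T\le T'$ as quadratic forms, then $\lambda_n(T)\le\lambda_n(T')$ for all $n$.

## 2. Proof of Theorem 1

Put $X=x+\sqrt2\,g\sigma_x$. Then

$$
K+g^2=A+\Delta\sigma_z,\qquad A=\tfrac12(p^2+X^2-1). \tag{1}
$$

On each eigenspace of $\sigma_x$, the operator $A$ is a translated harmonic oscillator. So $A$ is self-adjoint on $\mathcal D$, with compact resolvent and eigenvalues $m_n=\lfloor n/2\rfloor$, $n\ge0$. Its bounded perturbation $K+g^2$ is also self-adjoint on $\mathcal D$ with compact resolvent.

Since $[\sigma_x,\sigma_y]=2i\sigma_z$, for every $x\in\mathbb R$ we have the $2\times2$ matrix inequality

$$
0\le (X\pm i\sigma_y)^*(X\pm i\sigma_y)=X^2+1\mp2\sqrt2\,g\,\sigma_z . \tag{2}
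$$

Also $X^2+1\le2(A+1)$, because $p^2\ge0$. Hence, for $g\neq0$,

$$
\pm\Delta\sigma_z\le\delta\,(A+1),\qquad \delta=\frac{\Delta}{\sqrt2\,|g|}. \tag{3}
$$

By (1), this says that $(1-\delta)A-\delta\le K+g^2\le(1+\delta)A+\delta$. For $\delta<1$, min–max gives

$$
|E_n(g)+g^2-m_n|\le\delta\,(m_n+1)\qquad\text{for all }n\ge0. \tag{4}
$$

Put $\theta=\delta/\min(1,\tau)$, and take $|g|$ so large that $\theta<1$. By (4),

$$
E_n(g)+g^2+\tau=(m_n+\tau)(1+u_n)\qquad\text{with } |u_n|\le\theta .
$$

These numbers are therefore positive, and the series converges absolutely. Each nonnegative integer occurs twice among the $m_n$, so

$$
\bigl|\zeta_g(s;g^2+\tau)-2\zeta(s;\tau)\bigr|
\le 2\zeta(\operatorname{Re}s;\tau)\,\max_{-\theta\le u\le\theta}\bigl|(1+u)^{-s}-1\bigr|. \tag{5}
$$

As $|g|\to\infty$ we have $\theta\to0$, so the right side tends to $0$. ∎

## 3. Companion results from the same inequality

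**Eigenvalues.** By (4), both $E_{2m}(g)+g^2$ and $E_{2m+1}(g)+g^2$ tend to $m$. In [HS, §3.2], this is deduced from the zeta limit by a further argument.

**Parity sectors.** The parity operator $(P\psi)(x)=\sigma_z\psi(-x)$ commutes with $A$ and with $\sigma_z$. The unitary $\sigma_x$ commutes with $A$ and exchanges the two sectors $P=\pm1$. So in each sector $A$ has the simple eigenvalues $0,1,2,\dots$.

Restrict (3) to a sector and repeat the proof with $n$ in place of $m_n$. For $\delta<1$, the eigenvalues of $K$ in that sector satisfy $|E_{\pm,n}(g)+g^2-n|\le\delta(n+1)$. Thus, for $\tau>0$ and $\operatorname{Re}s>1$,

$$
\sum_{n\ge0}\bigl(E_{\pm,n}(g)+g^2+\tau\bigr)^{-s}\longrightarrow\zeta(s;\tau).
$$

**The asymmetric model.** Let $K_\varepsilon=K+\varepsilon\sigma_x$, with $\varepsilon\in\mathbb R$ and $\tau>|\varepsilon|$. The operator $T=A+\varepsilon\sigma_x+\tau$ has eigenvalues $m+\tau\pm\varepsilon$, $m\ge0$. It satisfies $T\ge\kappa(A+1)$, where $\kappa=\min(1,\tau-|\varepsilon|)$. By (3),

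$$
(1-\delta/\kappa)\,T\le K_\varepsilon+g^2+\tau\le(1+\delta/\kappa)\,T .
$$

Min–max and summation as in (5) give, for $\operatorname{Re}s>1$,

$$
\operatorname{Tr}\,(K_\varepsilon+g^2+\tau)^{-s}\longrightarrow\zeta(s;\tau+\varepsilon)+\zeta(s;\tau-\varepsilon).
$$

In [HS, §3.3], this is proved under the stronger hypothesis $\tau>\Delta+|\varepsilon|$.

**Norm resolvent convergence.** Take $\varepsilon=0$, $\tau=1$ and $\delta<1$ in the last operator inequality. Inversion reverses the order of positive operators, so

$$
\bigl\|(K+g^2+1)^{-1}-(A+1)^{-1}\bigr\|\le\frac{\delta}{1-\delta}.
$$

This recovers the convergence theorem of [HMS], with a rate.

## 4. The exact rate

The bound (5) is $O(|g|^{-1})$. Choosing the coefficient of $\sigma_y$ in (2) so that the square absorbs $\Delta\sigma_z$ exactly gives the true rate.

**Theorem 2.** *Let $\eta=\Delta/(2g^2)<1$. Then for every $n\ge0$,*

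$$
\frac{1-\eta}{1+\eta}\Bigl(m_n+\frac12\Bigr)
\le E_n(g)+g^2+\frac{\Delta^2}{4g^2}+\frac12
\le\frac{1+\eta}{1-\eta}\Bigl(m_n+\frac12\Bigr). \tag{6}
$$

*For fixed $\Delta,\tau>0$ and $\operatorname{Re}s>1$, as $|g|\to\infty$,*

$$
\zeta_g(s;g^2+\tau)=2\zeta(s;\tau)+\frac{s\Delta^2}{2g^2}\,\zeta(s+1;\tau)+o(g^{-2}). \tag{7}
$$

The energy shift $-\Delta^2/(4g^2)$ and the threshold $2g^2=\Delta$ are familiar in physics; see, for example, [HPP]. I have not found (6) or (7) in the literature.

*Proof of (6).* Set

$$
L=K+g^2+\frac{\Delta^2}{4g^2}+\frac12,\qquad
M=\sqrt2\,g\begin{pmatrix}0&1-\eta\\1+\eta&0\end{pmatrix},\qquad
S=\begin{pmatrix}\sqrt{1-\eta}&0\\0&\sqrt{1+\eta}\end{pmatrix}.
$$

We have $M+M^*=2\sqrt2\,g\sigma_x$ and $M^*M=2g^2+\Delta^2/(2g^2)+2\Delta\sigma_z$. Therefore

$$
2L=p^2+(x+M)^*(x+M).
$$

Put $c=\sqrt2\,g\sqrt{1-\eta^2}$ and $Y=x+c\sigma_x$. Multiplying the matrices shows that $(x+M)S=SY$. So for $\phi\in\mathcal D$,

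$$
\langle S\phi,LS\phi\rangle=\tfrac12\bigl(\|Sp\phi\|^2+\|SY\phi\|^2\bigr). \tag{8}
$$

Let $B=\frac12(p^2+Y^2)$ and $b(\phi)=\langle\phi,B\phi\rangle$. As in Section 2, the eigenvalues of $B$ are $m_n+\frac12$. Since $1-\eta\le S^2\le1+\eta$, (8) gives

$$
\frac{1-\eta}{1+\eta}\,\frac{b(\phi)}{\|\phi\|^2}
\le\frac{\langle S\phi,LS\phi\rangle}{\|S\phi\|^2}
\le\frac{1+\eta}{1-\eta}\,\frac{b(\phi)}{\|\phi\|^2}.
$$

As $S$ is a linear bijection of $\mathcal D$, min–max proves (6).

*Proof of (7).* Fix $n$ and put $\beta=m_n+\frac12$. We first show that

$$
\lambda_n(L)=\beta+O(|g|^{-3}). \tag{9}
$$

Below, $|g|$ is large and $C$ denotes constants depending only on $n$ and $\Delta$. Since $S^2=1-\eta\sigma_z$, (8) can be written as

$$
\langle S\phi,(L-\beta)S\phi\rangle=b(\phi)-\beta\|\phi\|^2-\eta\, r(\phi,\phi), \tag{10}
$$

where

$$
r(\phi,\chi)=\tfrac12\langle p\phi,\sigma_zp\chi\rangle+\tfrac12\langle Y\phi,\sigma_zY\chi\rangle-\beta\langle\phi,\sigma_z\chi\rangle .
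$$

By Cauchy–Schwarz and $B\ge\frac12$, we have $|r(\phi,\chi)|\le(1+2\beta)\sqrt{b(\phi)b(\chi)}$.

Let $F$ be the span of the eigenvectors of $B$ with eigenvalue at most $\beta$, and let $\phi\in F$. The operators $Y\pm ip$ are ladder operators for $B$. So $\phi$, $p\phi$ and $Y\phi$ lie in the spectral subspace $B\le\beta+1$, and their norms are at most $C\|\phi\|$. Inequality (3), with $c$ in place of $\sqrt2\,g$, reads $\pm\sigma_z\le(B+\frac12)/|c|$. Hence

$$
|r(\phi,\phi)|\le C|g|^{-1}\|\phi\|^2\qquad(\phi\in F).
$$

Since $\dim F\ge n+1$, (10) and min–max give $\lambda_n(L)\le\beta+C|g|^{-3}$.

For the lower bound, consider the vectors $\phi=\phi_0+\phi_1\in\mathcal D$ with $B\phi_0=\beta\phi_0$ and $\phi_1\perp F$. They form a subspace of codimension $2m_n\le n$ in $\mathcal D$, which therefore meets every $(n+1)$-dimensional subspace of $\mathcal D$ nontrivially. Since $b(\phi_1)\ge(\beta+1)\|\phi_1\|^2$,

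$$
b(\phi)-\beta\|\phi\|^2=b(\phi_1)-\beta\|\phi_1\|^2\ge\frac{b(\phi_1)}{\beta+1}.
$$

The two bounds on $r$, together with $2uv\le|g|^{-1}u^2+|g|v^2$, give

$$
|r(\phi,\phi)|\le C\bigl(|g|^{-1}\|\phi_0\|^2+|g|\,b(\phi_1)\bigr).
$$

Because $\eta|g|\to0$, the right side of (10) is at least $-C|g|^{-3}\|\phi\|^2$ for large $|g|$. Min–max now gives $\lambda_n(L)\ge\beta-C|g|^{-3}$, which proves (9).

Return to the numbers $u_n$ of Section 2. By (6), $g^2u_n$ is bounded uniformly in $n$ and in large $|g|$. By (9), $g^2u_n\to-\Delta^2/(4(m_n+\tau))$ for each $n$. Dominated convergence yields

$$
g^2\sum_{n\ge0}(m_n+\tau)^{-s}\bigl((1+u_n)^{-s}-1\bigr)
\longrightarrow\frac{s\Delta^2}{4}\sum_{n\ge0}(m_n+\tau)^{-s-1},
$$

which is (7). ∎

## 5. The analytic continuation

A corollary in §3.4 of the arXiv version of [HS] asserts that the limit holds for the meromorphic continuations at every $s\ne1$. Its proof passes from convergence of Taylor coefficients to convergence of Taylor series without a bound uniform in $g$. The assertion is true for $\operatorname{Re}s>-1$, but in no larger half-plane.

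**Proposition 3.** *Let $\tau>\Delta>0$. The function $G_g(s)=\zeta_g(s;g^2+\tau)-2\zeta(s;\tau)$ continues holomorphically to $\operatorname{Re}s>-2$. If $\operatorname{Re}s>-1$, then $G_g(s)\to0$ as $|g|\to\infty$. However, $G_g(-1)=-\Delta^2$ for every $g$.*

The continuation is due to Sugiyama [Su]. The values at negative integers are also known, in terms of Rabi–Bernoulli polynomials [Su, RW1]. We derive what we need directly.

*Proof.* Put

$$
Z(t)=\operatorname{Tr}e^{-tA}=\frac{2}{1-e^{-t}},\qquad D_g(t)=\operatorname{Tr}e^{-t(K+g^2)}-Z(t).
$$

By (1) and min–max, $E_n(g)+g^2\ge m_n-\Delta$. So for $\operatorname{Re}s>1$, termwise integration gives

$$
G_g(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\tau t}D_g(t)\,dt. \tag{11}
$$

The Dyson series for the bounded perturbation $\Delta\sigma_z$ is

$$
e^{-t(K+g^2)}=e^{-tA}+\sum_{k\ge1}(-\Delta)^k
\int_{\substack{t_0+\dots+t_k=t\\ t_j>0}}
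e^{-t_0A}\sigma_ze^{-t_1A}\cdots\sigma_ze^{-t_kA}\,dt_1\cdots dt_k .
$$

Hölder's inequality for Schatten norms states that $\|T_0\cdots T_k\|_1\le\prod_j\|T_j\|_{q_j}$ when $\sum_j1/q_j=1$ [Si, Chapter 2]. With $q_j=t/t_j$, it bounds the trace norm of each integrand by $Z(t)$. The domain of integration has volume $t^k/k!$. Terms with $k$ odd have trace zero, because conjugation by $\sigma_x$ fixes $A$ and changes the sign of $\sigma_z$. Thus

$$
|D_g(t)|\le Z(t)\bigl(\cosh(\Delta t)-1\bigr).
$$

This majorant does not depend on $g$. It is $O(t)$ as $t\to0$ and $O(e^{\Delta t})$ as $t\to\infty$, so (11) continues $G_g$ to $\operatorname{Re}s>-1$. By (4), $D_g(t)\to0$ for each $t>0$. Dominated convergence gives $G_g(s)\to0$ in this half-plane.

Now fix $g$. Let $(\phi_n)$ be the orthonormal basis of translated Hermite functions that diagonalizes both $A$ and $\sigma_x$. We have $\sigma_zA\sigma_z=A-2\sqrt2\,g\,x\sigma_x$ and $\langle\phi_n,x\sigma_x\phi_n\rangle=-\sqrt2\,g$. Hence $\langle\sigma_z\phi_n,A\sigma_z\phi_n\rangle=m_n+4g^2$. By Jensen's inequality, the trace of the integrand with $k=2$ satisfies

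$$
Z(t)\ \ge\ \sum_n e^{-(t-t_1)m_n}\langle\sigma_z\phi_n,e^{-t_1A}\sigma_z\phi_n\rangle\ \ge\ e^{-4g^2t}Z(t).
$$

The terms with $k\ge4$ contribute $O(t^3)$ as $t\to0$. Therefore $D_g(t)=\Delta^2t+O(t^2)$, with a constant depending on $g$. We can rewrite (11) as

$$
G_g(s)=s\Delta^2\tau^{-s-1}+\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\tau t}\bigl(D_g(t)-\Delta^2t\bigr)\,dt .
$$

The integral is holomorphic for $\operatorname{Re}s>-2$, and $1/\Gamma$ vanishes at $-1$. So $G_g(-1)=-\Delta^2$. ∎
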